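\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\EV}{\mathcal{E}_{\rm Vla}}
\newcommand{\EC}{\mathcal{E}_{\rm Can}}
\newcommand{\eV}{e_{\rm Vla}^\beta(\rho)}
\newcommand{\eC}{e_{\rm Can}^\beta(\hbar,N)}

\title[Fermions at positive temperature: a short proof]{A short proof of the semi-classical limit for fermions at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin, Madsen and Triay showed that $N$ trapped fermions at positive temperature, with coupling constant $1/N$ and $\hbar\sim N^{-1/d}$, are described by Thomas-Fermi theory as $N\to\infty$. We give a short proof of their theorem under the same hypotheses. The convergence of states is derived from one concentration inequality, and it holds whenever the free energy is within $o(N)$ of its minimum.
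\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

This article concerns the canonical equilibrium of $N$ confined fermions in $\R^d$, when the temperature is fixed, the interaction has strength $1/N$ and $\hbar^dN$ tends to a positive constant. For interactions of positive type, Lewin, Madsen and Triay \cite[Theorem~2]{LMT} proved that the free energy and the Gibbs state converge to those of the Vlasov (or Thomas-Fermi) model. Our purpose is to give a simpler proof of their result.

At zero temperature, Thomas-Fermi theory was derived by Lieb and Simon for atoms~\cite{LieSim} and by Fournais, Lewin and Solovej for general potentials~\cite{FLS}. At positive temperature, Narnhofer and Thirring treated Coulomb systems in the grand-canonical ensemble~\cite{NarThi}. The only proof we know of the general canonical statement is that of~\cite{LMT}. Its upper bound uses a trial state assembled from small boxes, together with the thermodynamic limit of the free gas. Its treatment of the $k$-particle functions uses a de Finetti theorem, a second-order Feynman-Hellmann argument and estimates on double commutators with the $N$-body Hamiltonian.

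None of these steps is needed here. We follow a single quantity, the entropy $\cH(\Gamma)$ of an $N$-particle state relative to the grand-canonical free gas in the mean-field potential, and we use two facts about it. First, if $\cH(\Gamma)=o(N)$, then all bounded one-body observables obey a law of large numbers in the state $\Gamma$. Second, the canonical free Gibbs state has $\cH=o(N)$, because the partition function is log-concave in the particle number. Together these facts make that state a good trial state. The lower bound then shows that every approximate minimizer has $\cH=o(N)$, and the first fact identifies its limit.

The ingredients have earlier sources. Passing from a relative entropy bound to a law of large numbers is standard in hydrodynamic limits~\cite{Yau,NacYau} and in the study of quantum concentration~\cite{DePRou}. For gases at equilibrium, the closest precedent is Seiringer's estimate of correlations by the entropy relative to a free gas~\cite{Sei}; see also~\cite{DeuSei} for trapped bosons. Our comparison of ensembles is a one-variable case of the capacity bounds of Gurvits~\cite{Gur} and Br\"and\'en, Leake and Pak~\cite{BLP}. The one-body analysis is the coherent state method~\cite[Ch.~12]{LieLos}, with an integration over energies dominated by the Lieb-Thirring inequality as in~\cite{Fra}. The regularization of the interaction and the use of its positivity are as in~\cite{FLS,LMT}.

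Section~\ref{sec:results} states the results, and Section~\ref{sec:free} proves the two inequalities behind the facts above. We treat the ideal gas in Section~\ref{sec:ideal}, add the interaction in Section~\ref{sec:general}, and construct the Vlasov minimizer in Section~\ref{sec:vlasov}. No result of~\cite{LMT} is used. We quote the Gibbs variational principle, the inequalities of Lieb-Thirring, Golden-Thompson and Newton and, for Wigner functions only, the Calder\'on-Vaillancourt theorem.

\section{Models and main results}\label{sec:results}

Call a potential $U$ \emph{confining} if $U\in L^{1+d/2}_{\rm loc}(\R^d)$, $U(x)\to\infty$ as $|x|\to\infty$, and $e^{-U_+}\in L^1(\R^d)$, where $U_\pm=\max(\pm U,0)$. Adding a bounded function preserves this property. Throughout, $d\geq1$, $\rho>0$, $\beta>\beta_0>0$ and
\begin{equation}\label{eq:hyp}
\begin{gathered}
\beta_0V\text{ is confining},\qquad |A|^2,\,w\in L^{1+d/2}(\R^d)+L^\infty_\eps(\R^d),\\
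w\text{ is even},\qquad \widehat w\geq0 .
\end{gathered}
\end{equation}
The index $\eps$ means that the bounded part can be chosen arbitrarily small.

\subsection{The Vlasov functional}
We write $z=(x,p)$ and $\tau(z)=|p+A(x)|^2$. All integrals over phase space are taken with the measure $\mathrm dz=(2\pi)^{-d}\dd x\dd p$. Let
\[
\rho_m(x)=\frac1{(2\pi)^{d}}\int_{\R^d} m(x,p)\dd p,\qquad D_w(\nu)=\int_{\R^d}(w*\nu)\,\nu,
\]
\[
s(t)=t\log t+(1-t)\log(1-t),\qquad F(\lambda)=\log(1+e^{-\lambda}).
\]
On the set $\cM$ of functions $0\leq m\leq1$ with $\int m=\rho$ and $\int(\tau+V_+)m<\infty$, define
\[
\EV(m)=\int(\tau+V)m+\frac1{2\rho}D_w(\rho_m)+\frac1\beta\int s(m),\qquad \eV=\inf_{\cM}\EV .
\]

\begin{theo}[The Vlasov minimizer]\label{thm:vlasov}
Under \eqref{eq:hyp}, $\EV$ has a unique minimizer $m_0$. The probability density $\nu=\rho_{m_0}/\rho$ belongs to $L^{1+2/d}(\R^d)$, and for some $\mu\in\R$ we have
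\begin{equation}\label{eq:EL}
m_0=\frac1{1+e^{\sigma}},\qquad \sigma=\beta(\tau+V+w*\nu-\mu),
\end{equation}
\begin{equation}\label{eq:value}
\eV=-\frac1\beta\int F(\sigma)+\mu\rho-\frac\rho2D_w(\nu).
\end{equation}
\end{theo}

\subsection{The $N$-body problem and its limit}
Let $T=(-i\hbar\nabla+A)^2$ and define, as a quadratic form on $\bigwedge^NL^2(\R^d)$,
\[
H_{N,\hbar}=\sum_{j=1}^N\big(T_j+V(x_j)\big)+\frac1N\sum_{j<k}w(x_j-x_k).
\]
A state $\Gamma$ has reduced density matrices $\Gamma^{(k)}=\frac{N!}{(N-k)!}\tr_{k+1,\dots,N}\Gamma$ and density $\rho^{(1)}_\Gamma(x)=\Gamma^{(1)}(x,x)$. Its free energy is
\[
\EC(\Gamma)=\tr H_{N,\hbar}\Gamma+\beta^{-1}\tr\Gamma\log\Gamma
\]
if $\tr(T+V_+)\Gamma^{(1)}<\infty$, and $+\infty$ otherwise. Only states of finite energy are considered below. By the Gibbs variational principle,
\[
\eC:=\inf_\Gamma\EC(\Gamma)=-\beta^{-1}\log\tr e^{-\beta H_{N,\hbar}}.
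\]

For a real normalized $f\in L^2(\R^d)$, put $f^\hbar=\hbar^{-d/4}f(\cdot/\sqrt\hbar)$ and $f_z(y)=f^\hbar(x-y)e^{ip\cdot y/\hbar}$. The Husimi functions of $\Gamma$ are
\[
m^{(k)}_{f,\Gamma}(z_1,\dots,z_k)=\big\langle f_{z_1}\otimes\dots\otimes f_{z_k},\Gamma^{(k)}f_{z_1}\otimes\dots\otimes f_{z_k}\big\rangle .
\]
This is the expectation of $|a(f_{z_k})\cdots a(f_{z_1})|^2$, where the annihilation operators have norm one, so $0\leq m^{(k)}_{f,\Gamma}\leq1$. The Wigner function $\cW^{(k)}_\Gamma$ is the Weyl symbol of $\Gamma^{(k)}$. In other words, $\int\varphi\,\cW_\Gamma^{(k)}=\hbar^{dk}\tr\Op^{\rm W}_\hbar(\varphi)\Gamma^{(k)}$, where $\Op^{\rm W}_\hbar$ is the Weyl quantization.

\begin{theo}[Mean-field limit]\label{thm:main}
Under \eqref{eq:hyp},
\begin{equation}\label{eq:energy}
\boxed{\lim_{\substack{N\to\infty\\ \hbar^dN\to\rho}}\hbar^d\,\eC=\eV.}
\end{equation}
Let $\Gamma_N$ be states with $\EC(\Gamma_N)=\eC+o(N)$. Then, for every real normalized $f\in L^2(\R^d)$ and every $k\geq1$,
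\begin{align}
\hbar^d\rho^{(1)}_{\Gamma_N}&\rightharpoonup\rho_{m_0}&&\text{weakly in }L^1\cap L^{1+2/d}(\R^d),\label{eq:c1}\\
m^{(1)}_{f,\Gamma_N}&\to m_0&&\text{strongly in }L^1(\R^{2d}),\label{eq:c2}\\
\rho_{m^{(1)}_{f,\Gamma_N}}&\to\rho_{m_0}&&\text{strongly in }L^1\cap L^{1+2/d}(\R^d),\label{eq:c3}\\
\int\varphi\,m^{(k)}_{f,\Gamma_N}&\to\int\varphi\,m_0^{\otimes k}&&\text{if }\varphi\in L^1(\R^{2dk})+L^\infty(\R^{2dk}),\label{eq:c4}\\
\int\varphi\,\cW^{(k)}_{\Gamma_N}&\to\int\varphi\,m_0^{\otimes k}&&\text{if }\partial^\alpha\varphi\in L^\infty\text{ for all }\alpha\in\{0,1\}^{2dk}.\label{eq:c5}
\end{align}
\end{theo}

\begin{rem}
In \cite[Theorem~2]{LMT} the error on the free energy must be $o(1)$. The argument there allows $o(N)$ only for $k=1$. We do not discuss the dilute limit, which is a separate theorem of that paper.
\end{rem}

\begin{rem}
Two conventions differ from \cite{LMT}. We take the sign of $A$ in $T$ as in \cite{FLS}, so that the symbol of $T$ is $\tau$. Our Wigner function carries an extra factor $\hbar^{dk}N!/(N-k)!\to\rho^k$, which gives it the same mass as the Husimi function, as \eqref{eq:c5} requires when $\rho\neq1$.
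\end{rem}

\subsection{Standard estimates}
Let $X=L^1\cap L^{1+2/d}(\R^d)$, with dual $X'=L^\infty+L^{1+d/2}$, so that
\begin{equation}\label{eq:holder}
\|v*g\|_\infty\leq\|v\|_{X'}\|g\|_X .
\end{equation}
The magnetic Lieb-Thirring inequality \cite[Ch.~4]{LieSei} and its dual form are
\begin{equation}\label{eq:LT}
\hbar^d\tr(T+v)_-\leq C\int v_-^{1+d/2},\qquad \int(\hbar^d\rho_\gamma)^{1+2/d}\leq C\hbar^d\tr T\gamma ,
\end{equation}
where $\rho_\gamma$ is the density of an operator $0\leq\gamma\leq1$ and $C$ depends only on $d$. The classical analogue
\begin{equation}\label{eq:LTcl}
\int\rho_m^{1+2/d}\leq C\int\tau m\qquad(0\leq m\leq1)
\end{equation}
follows by optimizing $\rho_m(x)\leq Cr^d+r^{-2}\rho_{\tau m}(x)$ over $r$. For $\kappa>0$ and $U$ confining, the bound $F(a+b)\leq e^{-a}+b_-$ gives
\begin{equation}\label{eq:Fint}
F(\kappa\tau+U)\leq e^{-\kappa\tau/2-U_+}+(U_--\kappa\tau/2)_+\in L^1(\R^{2d}).
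\end{equation}
Finally, let $w_\delta$ be the convolution of $w$ with a centered Gaussian probability density of variance $\delta$. By \eqref{eq:hyp},
\begin{equation}\label{eq:wdelta}
\lim_{\delta\to0}\|w-w_\delta\|_{X'}=0,\qquad w_\delta(x)=\int_{\R^d} e^{i\xi\cdot x}\dd\eta_\delta(\xi).
\end{equation}
Here $\eta_\delta$ is a finite positive measure, being a Gaussian times the positive tempered measure $\widehat w$. In particular, $D_w\geq0$ on real functions in $X$.

\section{Two inequalities for free fermions}\label{sec:free}

In this section $h$ is any self-adjoint operator on $L^2(\R^d)$ with $\tr e^{-h}<\infty$. Set
\[
\gamma_h=\frac1{1+e^h},\qquad P(h)=\tr F(h),\qquad Z_n=\tr_{\wedge^n}e^{-(h_1+\dots+h_n)},
\]
and, for an $N$-particle state with $\tr h\Gamma^{(1)}<\infty$,
\[
\boxed{\cH_h(\Gamma)=\tr h\Gamma^{(1)}+\tr\Gamma\log\Gamma+P(h).}
\]
This is the entropy of $\Gamma$ relative to the grand-canonical Gibbs state of $h$. For a trace-class operator $M\geq0$, expanding the product over eigenvalues gives
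\begin{equation}\label{eq:det}
\det(1+M)=\sum_{n\geq0}\tr_{\wedge^n}M^{\otimes n}.
\end{equation}
Thus $e^{P(h)}=\sum_nZ_n$, and the Gibbs principle yields
\begin{equation}\label{eq:Hpos}
\cH_h(\Gamma)\geq P(h)-\log Z_N\geq0 .
\end{equation}
The first inequality is an equality for $\Gamma^0_N=Z_N^{-1}e^{-(h_1+\dots+h_N)}$, provided this state has finite energy.

\begin{lem}[Concentration]\label{lem:conc}
For every self-adjoint one-body operator $B$ with $\|B\|\leq1$ and every $0<t\leq1$,
\[
\tr\Gamma\,\Big|\sum_{j=1}^NB_j-\tr B\gamma_h\Big|\leq\frac{\cH_h(\Gamma)+\log2}t+t\tr\gamma_h .
\]
\end{lem}

\begin{proof}
Write $H=\sum_jh_j$, $Y=\sum_jB_j-\tr B\gamma_h$ and $M=e^{-h/2}e^{tB}e^{-h/2}$. Then
\[
1+M=(1+e^{-h})^{1/2}\Big(1+\gamma_h^{1/2}(e^{tB}-1)\gamma_h^{1/2}\Big)(1+e^{-h})^{1/2}.
\]
Since $1+x\leq e^x$ and $e^{tB}-1\leq tB+t^2$, formula \eqref{eq:det} gives
\[
\tr\big(e^{-H}e^{t\sum_jB_j}\big)=\tr_{\wedge^N}M^{\otimes N}\leq\det(1+M)\leq e^{P(h)+t\tr B\gamma_h+t^2\tr\gamma_h}.
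\]
The same holds for $-B$. As $e^{t|Y|}\leq e^{tY}+e^{-tY}$, we obtain
\[
\tr\big(e^{-H}e^{t|Y|}\big)\leq2e^{P(h)+t^2\tr\gamma_h}.
\]
The Gibbs principle and the Golden-Thompson inequality $\tr e^{-H+Q}\leq\tr e^{-H}e^Q$ for bounded self-adjoint $Q$ \cite[Ch.~8]{Sim} now give
\[
t\tr\Gamma|Y|-\tr H\Gamma-\tr\Gamma\log\Gamma\leq\log\tr e^{-H+t|Y|}\leq\log2+P(h)+t^2\tr\gamma_h.\qedhere
\]
\end{proof}

\begin{lem}[Comparison of ensembles]\label{lem:ens}
For every $N\geq1$,
\[
\log Z_N\geq\inf_{t\in\R}\big\{P(h-t)-tN\big\}-1-\log(N+1).
\]
\end{lem}

\begin{proof}
The numbers $Z_n>0$ are the elementary symmetric functions of the eigenvalues of $e^{-h}$. Newton's inequalities \cite[\S2.22]{HLP}, which pass to the limit of infinitely many variables, give $Z_n^2\geq Z_{n-1}Z_{n+1}$. Hence $Z_n\leq Z_Nr^{n-N}$ for all $n\geq0$, with $r=Z_{N+1}/Z_N$. Choose $t$ with $re^t=N/(N+1)$. Then
\[
e^{P(h-t)-tN}=\sum_{n\geq0}Z_ne^{t(n-N)}\leq Z_N\sum_{n\geq0}\Big(\frac N{N+1}\Big)^{n-N}\leq e(N+1)Z_N.\qedhere
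\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main} without interaction}\label{sec:ideal}

\subsection{The one-body problem}
For a self-adjoint trace-class operator $\gamma$, let $m_\gamma(z)=\langle f_z,\gamma f_z\rangle$. Plancherel's formula in $p$ gives
\begin{equation}\label{eq:cs}
\rho_{m_\gamma}=\hbar^d\rho_\gamma*|f^\hbar|^2,\qquad\int m_\gamma=\hbar^d\tr\gamma,\qquad\|m_\gamma\|_1\leq\hbar^d\tr|\gamma| .
\end{equation}
It also shows that $\Op(b)=\hbar^{-d}\int b(z)|f_z\rangle\langle f_z|\dd z$ has norm at most $\|b\|_\infty$. If $\gamma\geq0$ and $\tilde m_\gamma$ is defined with another normalized function $\tilde f$, the Cauchy-Schwarz and Young inequalities give
\begin{equation}\label{eq:window}
\begin{aligned}
\|m_\gamma-\tilde m_\gamma\|_1&\leq2\|f-\tilde f\|_2\;\hbar^d\tr\gamma,\\
\|\rho_{m_\gamma}-\rho_{\tilde m_\gamma}\|_X&\leq2\|f-\tilde f\|_2\,\|\hbar^d\rho_\gamma\|_X .
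\end{aligned}
\end{equation}

\begin{lem}[Coherent states]\label{lem:cs}
Let $f\in C_c^\infty(\R^d)$ and $v\in L^{1+d/2}(\R^d)$. If $0\leq\gamma\leq1$ depends on $\hbar$ and $\hbar^d\tr(T+1)\gamma$ stays bounded as $\hbar\to0$, then
\[
\int v\,m_\gamma=\hbar^d\tr v\gamma+o(1),\qquad\int\tau\,m_\gamma=\hbar^d\tr T\gamma+o(1).
\]
\end{lem}

\begin{proof}
By \eqref{eq:LT}, $\hbar^d\rho_\gamma$ is bounded in $X$. The first claim follows from \eqref{eq:cs} and the continuity of translations in $L^{1+d/2}$.

By Plancherel's formula, $\hbar^{-d}\int\tau|\langle f_z,\psi\rangle|^2\dd z$ is the squared $L^2(\mathrm dx\dd y)$ norm of $(-i\hbar\nabla_y+A(x))\big(f^\hbar(x-y)\psi(y)\big)$, that is, of
\begin{multline*}
f^\hbar(x-y)\,(-i\hbar\nabla+A)\psi(y)\\
+i\hbar(\nabla f^\hbar)(x-y)\,\psi(y)+f^\hbar(x-y)\big(A(x)-A(y)\big)\psi(y).
\end{multline*}
Summed over the spectral decomposition of $\hbar^d\gamma$, the squared norms of these three terms are $\hbar^d\tr T\gamma$, $O(\hbar)$, and at most
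\[
\|\hbar^d\rho_\gamma\|_X\sup_{|a|\leq C\sqrt\hbar}\big\||A(\cdot+a)-A|^2\big\|_{X'} .
\]
This tends to zero, because \eqref{eq:hyp} implies $A\in L^{d+2}+L^\infty_\eps$ and translations are continuous in $L^{d+2}$. The triangle inequality gives the second claim.
\end{proof}

We use Scheff\'e's lemma in the following form. If $a_n\geq0$, $0\leq a\in L^1$, $\liminf a_n\geq a$ almost everywhere and $\limsup\int a_n\leq\int a$, then $a_n\to a$ in $L^1$. Indeed, $|a_n-a|=a_n-a+2(a-a_n)_+$ and the last term is dominated by $2a$.

\begin{prop}[Weyl law]\label{prop:weyl}
Let $h=\kappa T+U$ and $\sigma=\kappa\tau+U$, with $\kappa>0$ and $U$ confining. Then $\tr e^{-h}<\infty$ and, as $\hbar\to0$,
\[
\hbar^dP(h)\to\int F(\sigma),\qquad m_{\gamma_h}\to\frac1{1+e^\sigma}\quad\text{in }L^1(\R^{2d}).
\]
\end{prop}

\begin{proof}
By \eqref{eq:window} it suffices to treat $f\in C_c^\infty$. We first show that
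\begin{equation}\label{eq:riesz}
m_{(E-h)_+}\to(E-\sigma)_+\quad\text{in $L^1(\R^{2d})$ for each }E\in\R .
\end{equation}
Let $v=(E-U)_+\in L^{1+d/2}$ and let $\Pi$ be the spectral projection of $h$ on $(-\infty,E)$. Since $\tr(E-h)\Pi\geq0$, inequality \eqref{eq:LT} gives
\[
\tr(\kappa T/2+1)\Pi\leq\tr(E+1-\kappa T/2-U)\Pi\leq C_E\,\hbar^{-d}.
\]
So Lemma~\ref{lem:cs} applies to $\Pi$, and since $0\leq m_\Pi\leq1$,
\[
\int m_{(E-h)_+}\leq\hbar^d\tr(v-\kappa T)\Pi=\int(v-\kappa\tau)m_\Pi+o(1)\leq\int(E-\sigma)_++o(1).
\]
On the other hand, $m_{(E-h)_+}(z)\geq(E-\langle f_z,hf_z\rangle)_+$, and
\[
\langle f_z,hf_z\rangle=\int_{\R^d}\sigma(y,p)|f^\hbar(x-y)|^2\dd y+\kappa\hbar\|\nabla f\|_2^2
\]
tends to $\sigma(z)$ whenever $x$ is a Lebesgue point of $A$, $|A|^2$ and $U$. Scheff\'e's lemma gives \eqref{eq:riesz}.

Now let $\Phi(\lambda)$ be either $F(\lambda)$ or $(1+e^\lambda)^{-1}$. In both cases $|\Phi''|\leq F''$ and $\Phi(\lambda)=\int_\R\Phi''(E)(E-\lambda)_+\dd E$. Therefore
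\[
\|m_{\Phi(h)}-\Phi(\sigma)\|_1\leq\int_\R F''(E)\,\big\|m_{(E-h)_+}-(E-\sigma)_+\big\|_1\dd E .
\]
By \eqref{eq:LT}, $\hbar^d\tr(E-h)_+\leq C\int(E-\sigma)_+$ with $C$ independent of $E$ and $\hbar$. The integrand is thus at most $(C+1)F''(E)\int(E-\sigma)_+$. This has integral $(C+1)\int F(\sigma)$, which is finite by \eqref{eq:Fint}. Dominated convergence gives both limits. We have also shown that $P(h)<\infty$, hence $\tr e^{-h}<\infty$.
\end{proof}

\subsection{Convergence of the free energy and of states}
From now on $N\to\infty$ and $\hbar^dN\to\rho$.

\begin{prop}[The ideal gas]\label{prop:ideal}
Let $u\in L^\infty(\R^d)$ be real, $h=\beta(T+V+u)$ and $\sigma=\beta(\tau+V+u)$. Assume that $m_0=(1+e^\sigma)^{-1}$ has integral $\rho$, and put $\nu=\rho_{m_0}/\rho$.
\begin{enumerate}
\item[(i)] The canonical Gibbs state $\Gamma_N^0$ of $h$ satisfies $\cH_h(\Gamma^0_N)=o(N)$.
\item[(ii)] Every state satisfies $\tr T\Gamma^{(1)}\leq C\big(N+\cH_h(\Gamma)\big)$.
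\item[(iii)] If $\cH_h(\Gamma_N)=o(N)$, then \eqref{eq:c1}--\eqref{eq:c5} hold and, for all $b\in L^\infty(\R^d)$,
\begin{equation}\label{eq:llnx}
\tr\Gamma_N\Big|\frac1N\sum_{j=1}^Nb(x_j)-\int b\,\nu\Big|\to0 .
\end{equation}
\end{enumerate}
\end{prop}

When $w=0$ and $u=-\mu$, we have $\beta\EC(\Gamma)=\cH_h(\Gamma)-P(h)+\beta\mu N$. In that case Theorem~\ref{thm:main} follows at once from Propositions~\ref{prop:weyl} and~\ref{prop:ideal}.

\begin{proof}
\emph{Step 1. The Gibbs state.}
Proposition~\ref{prop:weyl} gives $\tr e^{-(\beta_0/\beta)h}<\infty$, so $\Gamma_N^0$ has finite energy. It also shows that the convex functions $g_N(t)=\hbar^d(P(h-t)-tN)$ converge pointwise, hence locally uniformly, to $g(t)=\int F(\sigma-t)-t\rho$. For $t\neq0$ we have $F(\sigma-t)>F(\sigma)+tm_0$, so $g(t)>g(0)$. For large $N$ the minimum of $g_N$ is therefore attained in $[-1,1]$, and it tends to $g(0)$. By Lemma~\ref{lem:ens},
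\[
0\leq\hbar^d\cH_h(\Gamma_N^0)=\hbar^d\big(P(h)-\log Z_N\big)\leq g_N(0)-\min g_N+o(1)\to0 .
\]

\emph{Step 2. The kinetic energy.}
For $0<\eps<\beta$, the inequality $\cH_{h-\eps T}(\Gamma)\geq0$ from \eqref{eq:Hpos} reads
\[
\eps\tr T\Gamma^{(1)}\leq\cH_h(\Gamma)+P(h-\eps T)-P(h).
\]
With Proposition~\ref{prop:weyl}, this proves (ii). Assume from now on that $\cH_h(\Gamma_N)=o(N)$. The same inequality and monotone convergence give
\begin{equation}\label{eq:kin}
\limsup\,\hbar^d\tr T\Gamma_N^{(1)}\leq\lim_{\eps\to0}\int\frac{F(\sigma-\eps\tau)-F(\sigma)}\eps=\int\tau m_0<\infty .
\end{equation}

\emph{Step 3. The Husimi functions.}
We have $\hbar^d\tr\gamma_h=\int m_{\gamma_h}\to\rho$. Letting $N\to\infty$ and then $t\to0$ in Lemma~\ref{lem:conc}, we find
\begin{equation}\label{eq:lln}
\sup_{-1\leq B\leq1}\tr\Gamma_N\Big|\sum_{j=1}^NB_j-\tr B\gamma_h\Big|=o(N).
\end{equation}
The choice $B=\operatorname{sgn}(\Gamma_N^{(1)}-\gamma_h)$ gives
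\begin{equation}\label{eq:trace}
\tr\big|\Gamma_N^{(1)}-\gamma_h\big|=o(N).
\end{equation}
With \eqref{eq:cs} and Proposition~\ref{prop:weyl}, this proves \eqref{eq:c2}.

Next let $b\in L^\infty(\R^{2d})$ be real and put $S=\hbar^d\sum_j\Op(b)_j$. Since $\hbar^d\tr\Op(b)\gamma_h=\int b\,m_{\gamma_h}\to\int b\,m_0$, estimate \eqref{eq:lln} gives $\tr\Gamma_N|S-\int b\,m_0|\to0$. As $S$ is uniformly bounded, its moments converge. In the expansion of $S^k$, the terms with a repeated index contribute $O(1/N)$, so
\[
\int b^{\otimes k}\,m^{(k)}_{f,\Gamma_N}=\tr\Gamma_NS^k+O(1/N)\to\Big(\int b\,m_0\Big)^k .
\]
By symmetry and polarization, \eqref{eq:c4} holds for all products $b_1\otimes\dots\otimes b_k$ of bounded functions. Since $0\leq m^{(k)}_{f,\Gamma_N}\leq1$, it extends to $\varphi\in L^1$ by density. The case $\varphi=1$ shows that no mass escapes to infinity, so it also extends to $\varphi\in L^\infty$.

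\emph{Step 4. The densities.}
Let first $f\in C_c^\infty$ and write $m_N=m^{(1)}_{f,\Gamma_N}$. Lemma~\ref{lem:cs} and \eqref{eq:kin} give $\limsup\int\tau m_N\leq\int\tau m_0$. By \eqref{eq:c2} and Scheff\'e's lemma, applied along almost everywhere convergent subsequences, $\int\tau|m_N-m_0|\to0$. Inequality \eqref{eq:LTcl} for $|m_N-m_0|$ then proves \eqref{eq:c3}. This extends to every $f$ by \eqref{eq:window}, because $\hbar^d\rho^{(1)}_{\Gamma_N}$ is bounded in $X$ by \eqref{eq:LT} and \eqref{eq:kin}.

The first part of Lemma~\ref{lem:cs} now gives \eqref{eq:c1} against test functions in $L^{1+d/2}$. The masses converge, so bounded test functions are allowed too. Finally, \eqref{eq:llnx} follows from \eqref{eq:lln}, \eqref{eq:trace} and \eqref{eq:c1}, applied to the real and imaginary parts of $b$.

\emph{Step 5. The Wigner functions.}
As in \cite{FLS}, we use the Calder\'on-Vaillancourt theorem with one derivative per variable (see \cite{Hwa}, and \cite{Bou} for the Weyl quantization). After scaling, it states that
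\[
\|\Op_\hbar^{\rm W}(a)\|\leq C\max_{\alpha\in\{0,1\}^{2dk}}\hbar^{|\alpha|/2}\|\partial^\alpha a\|_\infty .
\]
Take $f(x)=\pi^{-d/4}e^{-|x|^2/2}$. Then $m^{(k)}_{f,\Gamma}=\cW^{(k)}_\Gamma*G_\hbar$, where $G_\hbar$ is the centered Gaussian probability measure with variance $\hbar/2$ in each variable. For $a=\varphi-\varphi*G_\hbar$ we have $\|a\|_\infty\leq C\sqrt\hbar$ and $\|\partial^\alpha a\|_\infty\leq2\|\partial^\alpha\varphi\|_\infty$. Hence
\[
\Big|\int\varphi\,\big(\cW^{(k)}_{\Gamma_N}-m^{(k)}_{f,\Gamma_N}\big)\Big|\leq(\hbar^dN)^k\|\Op^{\rm W}_\hbar(a)\|\leq C\sqrt\hbar,
\]
and \eqref{eq:c5} follows from \eqref{eq:c4}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} with interaction}\label{sec:general}

Take $m_0$, $\nu$ and $\mu$ from Theorem~\ref{thm:vlasov}. The potential $u=w*\nu-\mu$ is bounded by \eqref{eq:holder}, so Proposition~\ref{prop:ideal} applies to $h=\beta(T+V+u)$. For even $v\in X'$, let
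\[
R_v=\frac1N\sum_{j<k}v(x_j-x_k)-\sum_{j=1}^N(v*\nu)(x_j)+\frac N2D_v(\nu),
\]
which is linear in $v$. The definitions give the identity
\begin{equation}\label{eq:identity}
\boxed{\EC(\Gamma)=E_N+\beta^{-1}\cH_h(\Gamma)+\tr R_w\Gamma,}
\end{equation}
where $E_N=-\beta^{-1}P(h)+\mu N-\frac N2D_w(\nu)$. By Proposition~\ref{prop:weyl} and \eqref{eq:value}, $\hbar^dE_N\to\eV$.

\subsection{The remainder}
By \eqref{eq:LT}, $\|\rho_\gamma\|_X\leq C(\hbar^{-d}+\tr(T+1)\gamma)$ whenever $0\leq\gamma\leq1$. At fixed $x_k$, a wave function is antisymmetric in the other variables, so
\[
\pm\sum_{j\neq k}v(x_j-x_k)\leq C\|v\|_{X'}\Big(N+\sum_{j\neq k}T_j\Big)
\]
as quadratic forms. We average over $k$, bound the other terms of $R_v$ by \eqref{eq:holder}, and apply Proposition~\ref{prop:ideal}(ii). This gives $|\tr R_v\Gamma|\leq C\|v\|_{X'}(N+\cH_h(\Gamma))$. Given $0<\eps<1/(2\beta)$, we can therefore use \eqref{eq:wdelta} to fix $\delta$, independent of $N$ and $\Gamma$, such that
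\begin{equation}\label{eq:reg}
\big|\tr(R_w-R_{w_\delta})\Gamma\big|\leq\eps\big(N+\cH_h(\Gamma)\big).
\end{equation}
Moreover, expanding the square shows that
\begin{equation}\label{eq:square}
R_{w_\delta}=\frac N2\int_{\R^d}\Big|\frac1N\sum_{j=1}^Ne^{i\xi\cdot x_j}-\int_{\R^d} e^{i\xi\cdot x}\nu(x)\dd x\Big|^2\dd\eta_\delta(\xi)-\frac{w_\delta(0)}2 .
\end{equation}

\subsection{Convergence of the free energy and of states}
For the upper bound we use $\Gamma^0_N$, which has $\cH_h(\Gamma^0_N)=o(N)$. The integrand in \eqref{eq:square} is at most $4$, and by \eqref{eq:llnx} its expectation tends to zero for each $\xi$. Dominated convergence gives $\tr R_{w_\delta}\Gamma_N^0=o(N)$. So, by \eqref{eq:identity} and \eqref{eq:reg},
\[
\eC\leq\EC(\Gamma_N^0)\leq E_N+\eps N+o(N).
\]
For the lower bound we drop the square in \eqref{eq:square}. Every state then satisfies
\[
\EC(\Gamma)\geq E_N+\frac1{2\beta}\cH_h(\Gamma)-\eps N-\frac{w_\delta(0)}2 .
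\]
Since $\cH_h\geq0$ and $\eps$ is arbitrary, $\eC=E_N+o(N)$, which is \eqref{eq:energy}. If $\EC(\Gamma_N)=\eC+o(N)$, the same lower bound forces $\cH_h(\Gamma_N)=o(N)$. Proposition~\ref{prop:ideal}(iii) then gives \eqref{eq:c1}--\eqref{eq:c5}. \qed

\section{Proof of Theorem~\ref{thm:vlasov}: the Vlasov minimizer}\label{sec:vlasov}

Besides the estimates of Section~\ref{sec:results}, we only use that
\begin{equation}\label{eq:legendre}
\lambda t+s(t)+F(\lambda)\geq0\qquad(\lambda\in\R,\ 0\leq t\leq1),
\end{equation}
with equality exactly when $t=(1+e^\lambda)^{-1}$.

\subsection{Existence and uniqueness}
Take $\lambda=\beta_0(\tau+V_+)-\beta V_-$ in \eqref{eq:legendre}. With \eqref{eq:LTcl}, \eqref{eq:Fint} and $D_w\geq0$, this shows that $\EV$ is finite on the nonempty set $\cM$ and that
\begin{equation}\label{eq:coercive}
\beta\EV(m)\geq(\beta-\beta_0)\int(\tau+V_+)m-C .
\end{equation}
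Since $s''\geq4$ and $D_w$ is convex, comparison with $(m+m')/2$ gives
\[
\beta^{-1}\|m-m'\|_2^2\leq\EV(m)+\EV(m')-2\eV\qquad(m,m'\in\cM).
\]
Hence there is at most one minimizer, and a minimizing sequence $(m_n)$ converges in $L^2$ to some $m_0$.

The set $\{\tau+V_+\leq L\}$ has finite measure, and by \eqref{eq:coercive} the mass of $m_n$ outside it is at most $C/L$. So $m_n\to m_0$ in $L^1$, and $m_0\in\cM$ by Fatou's lemma. The densities $\rho_{m_n}$ converge in $L^1$ and are bounded in $X$ by \eqref{eq:LTcl}. Thus $D_w(\rho_{m_n})\to D_w(\rho_{m_0})$ by \eqref{eq:holder}. The rest of $\EV$ is lower semi-continuous, by Fatou's lemma applied to \eqref{eq:legendre} with $\lambda=\beta(\tau+V)$. Therefore $m_0$ is a minimizer, and $\nu=\rho_{m_0}/\rho\in X$.

\subsection{The Euler-Lagrange equation}
For $\mu\in\R$, define $\sigma$ as in \eqref{eq:EL} and put $m_*=(1+e^\sigma)^{-1}$. With $a=1+(\beta-\beta_0)(\tau+V_+)$, convexity of $F$ gives $a\,m_*\leq F(\sigma-a)$. This is integrable by \eqref{eq:Fint}, since $w*\nu$ is bounded. The mass of $m_*$ increases continuously from $0$ to $\infty$ with $\mu$, so we can choose $\mu$ such that $m_*\in\cM$.

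Let $J(m)=\int\big(\sigma m+s(m)+F(\sigma)\big)$. This functional is convex and non-negative, and it vanishes only at $m_*$. If $e$ denotes the right side of \eqref{eq:value}, then
\[
\EV(m)=e+\beta^{-1}J(m)+\frac1{2\rho}D_w(\rho_m-\rho_{m_0})\qquad(m\in\cM),
\]
which is the classical counterpart of \eqref{eq:identity}. For $0<t<1$, minimality of $m_0$ gives
\[
0\leq\EV\big((1-t)m_0+tm_*\big)-\EV(m_0)\leq-\frac t\beta J(m_0)+Ct^2 .
\]
Dividing by $t$ and letting $t\to0$, we get $J(m_0)=0$. Hence $m_0=m_*$ and $\eV=e$, which are \eqref{eq:EL} and \eqref{eq:value}. \qed

\end{document}
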